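\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Newt}{\operatorname{Newt}}
\title{A Converse to de Bondt's Theorem and the Generic Failure\\of the Generalized Vanishing Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Lambda$ be a homogeneous constant-coefficient differential operator of order $d$, and let $z$ be a new variable. We prove that the Generalized Vanishing Conjecture holds for
\[
\partial_z^{\,2d-2}\Lambda
\]
if and only if $\Lambda$ is a product of linear forms. For $d\geq3$ the conjecture fails for $\Lambda$ itself as soon as some component of its characteristic hypersurface has a dual variety of dimension at least $4$. In particular, it fails for every nonsingular symbol of degree at least $3$ in six or more variables, and for every symbol of degree $d\geq 3$ that essentially involves more than $d^4$ variables. In the positive direction, we prove the conjecture in every dimension for all operators
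\[
\mu(D_1,D_2)D_3\cdots D_\ell,
\]
where $\mu$ is any polynomial and the $D_i$ are any directional derivatives.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $\Lambda=\lambda(\partial)$ be an operator on
\[
R=\C[x_1,\ldots,x_n]
\]
with symbol $\lambda\in\C[\xi_1,\ldots,\xi_n]$. We say that $\Lambda$ \emph{satisfies GVC} if, for all $P,Q\in R$,
\[
\Lambda^m(P^m)=0\quad(m\geq1)
\qquad\Longrightarrow\qquad
\Lambda^m(QP^m)=0\quad(m\gg0).
\]
This property is preserved by linear changes of coordinates and by nonzero scalar factors. Zhao's Generalized Vanishing Conjecture \cite{Zhao}, which grew out of his reformulation of the Jacobian Conjecture, predicted that every operator has it.

Van den Essen, Willems and Zhao \cite{EWZ} proved GVC for monomial operators, and de Bondt \cite{deBondt} extended this to products of linear forms. In 2026, starting from an example of Long \cite{LongSU2}, Dvorsky \cite{Dvorsky} showed that it fails for $\partial_t(\partial_a\partial_d-\partial_b\partial_c)$. Van Rijn \cite{vanRijn} found a counterexample for the sixth power of the Laplacian in three variables and announced a proof for all operators in two variables. De Bondt \cite{deBondt26} gave a counterexample for the Laplacian in $28$ variables.

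These counterexamples concern special operators, each built from a single quadratic form. They leave open which operators satisfy GVC, and even whether failure is the exception or the rule. We prove three results on this question.

\begin{enumerate}
\item \emph{Failure is the rule.} A homogeneous operator of order $d\geq3$ can satisfy GVC only if every component of the projective hypersurface $\lambda=0$ has a dual variety of dimension at most $3$ (Theorem \ref{thm:dual}). Hence GVC fails for every nonsingular symbol of degree $d\geq3$ in $n\geq6$ variables, for instance for
\[
\partial_1^d+\cdots+\partial_n^d .
\]
\item \emph{De Bondt's theorem has a converse.} A homogeneous operator $\Lambda$ is a product of linear forms if and only if all the operators $\partial_z^N\Lambda$ satisfy GVC. It is enough to test $N=2d-2$ (Theorem \ref{thm:class}).
\item \emph{A larger class of inhomogeneous operators satisfies GVC.} In every dimension, it holds for an arbitrary polynomial in two linear forms multiplied by an arbitrary product of linear forms (Theorem \ref{thm:positive}). This contains both de Bondt's theorem and the two-variable case.
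\end{enumerate}

The negative results come from the local geometry of the symbol. At a general point of a nonlinear component of multiplicity $k$, a form of degree $d$ is approximated by
\[
\tau^{d-2k}\bigl(\tau\sigma+q(\eta)\bigr)^k,
\]
where $q$ is the second fundamental form. For suitable weights, the error terms have too large a weight to act on the polynomials we use. It therefore suffices to find weighted homogeneous counterexamples for these model symbols. We do so by extending a coefficient identity of Long \cite{LongGMC} and by using a weighted form of Dvorsky's homogenizing variable.

The positive result combines de Bondt's device of adjoining one variable per linear factor, the theorem of Duistermaat and van der Kallen \cite{DvK}, and a reduction modulo primes modeled on Wilson's proof \cite{Wilson} of the two-variable Gaussian Moments Conjecture.

\section{The counterexamples}\label{sec:models}

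Give each variable a positive integer weight, and give the corresponding partial derivative the same weight. An operator of weight $W$ then lowers weights by $W$.

A \emph{weighted counterexample} for a weighted homogeneous operator $\Lambda_0$ consists of weighted homogeneous polynomials $P,Q$ and a weighted homogeneous constant-coefficient operator $\Theta$ with the following properties. The weight of $P$ is that of $\Lambda_0$, the weight of $Q$ is that of $\Theta$, and the expressions
\[
c_j(m)=\Theta^j\Lambda_0^m(Q^jP^m)\qquad(j=0,1)
\]
satisfy
\[
c_0(m)=0,\qquad c_1(m)\neq0\qquad(m\geq1).
\]
Each $c_j(m)$ has weight zero and so is a constant. We may therefore compute it by setting any of the variables equal to zero after differentiating.

\subsection{Pure and mixed powers}

Put $U=xy$. We treat the following two sets of data together:
\[
\begin{array}{llll}
\Delta=\Delta_3=\partial_x\partial_y+\tfrac14\partial_u^2,\quad & V=u^2,\quad & \kappa=\tfrac12,\quad & h(w)=2w+w^2;\\[4pt]
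\Delta=\Delta_4=\partial_x\partial_y+\partial_u\partial_v, & V=uv, & \kappa=1, & h(w)=w.
\end{array}
\]
Write $(\kappa)_i=\kappa(\kappa+1)\cdots(\kappa+i-1)$. In both cases
\[
(\Delta-\partial_x\partial_y)^iV^i=i!\,(\kappa)_i,
\]
and in $\C[[w]]$ we have
\begin{equation}\label{eq:series}
\sum_{i\geq0}\frac{(\kappa)_i}{i!}\bigl(-h(w)\bigr)^i=\bigl(1+h(w)\bigr)^{-\kappa}=\frac1{1+w}.
\end{equation}

Let $A\geq0$, $K\geq1$ and $0\leq i\leq K$. Exactly one term in the binomial expansion of $\Delta^K$ acts nontrivially on $x^AU^{K-i}V^i$. It gives
\begin{equation}\label{eq:monomial}
\partial_x^A\Delta^K\bigl(x^AU^{K-i}V^i\bigr)
=\binom Ki(A+K-i)!\,(K-i)!\,i!\,(\kappa)_i
=K!\,(A+K-i)!\,(\kappa)_i .
\end{equation}
Let $[w^K]$ denote the coefficient of $w^K$. For $j=0,1$, define
\begin{equation}\label{eq:H}
H_{A,K,j}=x^AU^K\,[w^K]\left\{w^j(1+w)^K\Bigl(1-h(w)\frac VU\Bigr)^{A+K}\right\}.
\end{equation}
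Since $w$ divides $h(w)$, only powers $(V/U)^i$ with $i\leq K$ occur, and $H_{A,K,j}$ is a polynomial. Expanding the last factor and using \eqref{eq:monomial} and \eqref{eq:series}, we get
\begin{align}
\partial_x^A\Delta^KH_{A,K,j}
&=K!\,(A+K)!\;[w^K]\Bigl\{w^j(1+w)^K\sum_{i\geq0}\frac{(\kappa)_i}{i!}\bigl(-h(w)\bigr)^i\Bigr\}\notag\\
&=K!\,(A+K)!\;[w^{K-j}](1+w)^{K-1}\notag\\
&=\begin{cases}0,&j=0,\\ K!\,(A+K)!,&j=1.\end{cases}\label{eq:master}
\end{align}
For $A=0$ this is the identity behind Long's Gaussian examples \cite{LongGMC}.

\subsection{A conic and a tangent line}\label{sec:conic}

Let $a\geq0$, $k\geq1$ and $N\geq2(a+k)$. Set
\[
\Lambda_0=\partial_z^N\partial_x^a\Delta_3^k,\qquad Q=xy,\qquad\Theta=\partial_z,
\]
and
\begin{equation}\label{eq:P1}
P=z^{N-2(a+k)}\,x^a\,(z+xy)^k\,\bigl(z^2-(2z+xy)u^2\bigr)^{a+k}.
\end{equation}
For an integer $B\geq2$, give $x,u,y,z$ the weights $B-1,\ B,\ B+1,\ 2B$. The substitution $w=U/z$ turns these polynomials into
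\[
P=z^Nx^aU^k\,w^{-k}(1+w)^k\Bigl(1-h(w)\frac VU\Bigr)^{a+k},\qquad Q=zw.
\]
Both $w$ and $V/U$ have weight zero, so $P$ has the weight of $\Lambda_0$. The coefficient of $z^{Nm+j}$ in $Q^jP^m$ comes from the terms of degree zero in $w$, and it equals $H_{am,km,j}$. Evaluation at $z=0$ gives
\[
c_j(m)=(Nm+j)!\;\partial_x^{am}\Delta_3^{km}H_{am,km,j}.
\]
By \eqref{eq:master}, this is a weighted counterexample.

\subsection{A quadric and a tangent hyperplane}

Let $\Delta$ be $\Delta_3$ or $\Delta_4$. Take positive integers $d,k,\beta$ with
\[
d\geq2k,\qquad d-k-1\geq\beta/\kappa .
\]
Give $t$ the weight $1$, the variables of $\Delta$ the weight $\beta$, and $s$ the weight $2\beta-1$. This time put $w=x/t^\beta$, and set
\[
\Lambda_0=\partial_t^{d-2k}(\partial_t\partial_s+\Delta)^k,\qquad Q=x=t^\beta w,\qquad\Theta=\partial_t^\beta,
\]
\[
P=t^{d-k-1}s^{k-1}(1+w)\Bigl(\frac Uw-\frac{h(w)}wV\Bigr).
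\]
We have $U/w=t^\beta y$, and $(1+w)h(w)/w$ is a polynomial of degree $1/\kappa$ in $w$. Hence $P$ is a polynomial. Its weight is $d-2k+2\beta k$, which is the weight of $\Lambda_0$.

We evaluate $c_j(m)$ at $s=t=0$. Every monomial of $Q^jP^m$ has degree $(k-1)m$ in $s$, so the only part of $\Theta^j\Lambda_0^m$ that contributes is
\[
\binom{km}{m}\,\partial_s^{(k-1)m}\,\partial_t^{(d-k-1)m+\beta j}\,\Delta^m .
\]
The $t$-derivatives again select the terms of degree zero in $w$. Thus
\[
c_j(m)=\binom{km}{m}\bigl((k-1)m\bigr)!\,\bigl((d-k-1)m+\beta j\bigr)!\;\Delta^mH_{0,m,j},
\]
and \eqref{eq:master} shows that this too is a weighted counterexample.

\subsection{Order three}

We shall need $\beta=2$ when $d=3$, and this requires a different polynomial. Give $t$ the weight $1$, give $x,y,u,v$ the weight $2$, and give $s$ the weight $3$. Put $\Omega=\partial_t\partial_s+\Delta_4$ and
\[
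\Lambda_0=\partial_t\Omega,\qquad P=(t^2+x)(ty-s)+tuv,\qquad Q=t,\qquad\Theta=\partial_t .
\]
Both $\Lambda_0$ and $P$ have weight $5$. We have
\[
P^m=\sum_{i+l+e=m}\frac{m!}{i!\,l!\,e!}\;y^i(-s)^l(uv)^e\;t^{i+e}(t^2+x)^{i+l}.
\]
Comparing degrees in $y,s,u$ shows that the only term of $\Omega^m$ acting on the summand $(i,l,e)$ is the multiple of $(\partial_x\partial_y)^i(\partial_t\partial_s)^l(\partial_u\partial_v)^e$. Therefore
\begin{align*}
\Omega^m(t^jP^m)\big|_{x=0}
&=(m!)^2\sum_{i+l\leq m}\frac{(-1)^l}{l!}\binom{i+l}{l}\,\partial_t^l\,t^{m+j+l}\\
&=(m!)^2\,t^{m+j}\sum_{l=0}^m(-1)^l\binom{m+1}{l+1}\binom{m+j+l}{m+j}.
\end{align*}
The last binomial coefficient is a polynomial in $l$ of degree $m+j$, with leading coefficient $1/(m+j)!$, and it vanishes at $l=-1$. After the term $l=-1$ is included, the sum is $(-1)^m$ times an $(m+1)$-st forward difference of this polynomial. Hence
\[
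c_0(m)=0,\qquad c_1(m)=(-1)^m(m!)^2(m+1)! .
\]

We list the cases that will be used.

\begin{proposition}\label{prop:models}
Each of the following operators has a weighted counterexample.
\begin{enumerate}
\item[\rm(a)] $\partial_z^N\partial_x^a\Delta_3^k$ with $a\geq0$, $k\geq1$ and $N\geq2(a+k)$. The weights of $x,u,y,z$ are $B-1,B,B+1,2B$, for any integer $B\geq2$.
\item[\rm(b)] $\partial_t^{d-2k}(\partial_t\partial_s+\Delta_4)^k$ with $d\geq2k\geq2$, provided that $d-k\geq3$ or $(d,k)=(3,1)$. The weights are $1$ for $t$, $3$ for $s$, and $2$ for the other variables.
\item[\rm(c)] $\partial_t^{d-2k}(\partial_t\partial_s+\Delta_3)^k$ with $d\geq2k\geq2$ and $d-k\geq5$. The weights are as in {\rm(b)}.
\item[\rm(d)] $(\partial_t\partial_s+\Delta_4)^2$, with all weights equal to $1$.
\end{enumerate}
\end{proposition}

\section{Arbitrary symbols}

\subsection{Reduction to the models}

\begin{lemma}\label{lem:initial}
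Let $\Lambda_0$ have weight $W$ and admit a weighted counterexample $P,Q,\Theta$ in some of the variables. Suppose that, when the derivatives in the remaining variables are replaced by zero, $\Lambda$ becomes $\Lambda_0$ plus terms of weight greater than $W$. Then
\[
\Lambda^m(P^m)=0,\qquad\Lambda^m(QP^m)\neq0\qquad(m\geq1).
\]
\end{lemma}

\begin{proof}
Derivatives in the remaining variables annihilate $Q^jP^m$. Every other term of $\Theta^j(\Lambda^m-\Lambda_0^m)$ has greater weight than $Q^jP^m$ and annihilates it as well. So $\Theta^j\Lambda^m(Q^jP^m)=c_j(m)$.
\end{proof}

Let $f$ be an irreducible form, and let $X\subset\mathbb P^{n-1}$ be its zero set. The \emph{Gauss map} sends a smooth point of $X$ to its tangent hyperplane. The closure of its image is the \emph{dual variety} $X^\vee$. We put
\[
r(f)=\dim X^\vee .
\]
If $r(f)=0$, then $X$ lies in its constant tangent hyperplane, so $f$ is linear. If $X$ is nonsingular and $\deg f\geq2$, the partial derivatives of $f$ have no common zero in $\mathbb P^{n-1}$. The Gauss map is then finite, and $r(f)=n-2$.

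\begin{lemma}\label{lem:normal}
Let $\lambda$ be a nonzero form of degree $d$, and let $f$ be a nonlinear irreducible factor of multiplicity $k$. There are linear coordinates $\tau,\sigma,\eta=(\eta_1,\ldots,\eta_{n-2})$ and a quadratic form $q(\eta)$ of rank $r(f)$ such that, up to a nonzero scalar factor,
\begin{equation}\label{eq:normal}
\lambda=\tau^{d-2k}\bigl(\tau\sigma+q(\eta)\bigr)^k+(\text{monomials with }\nu>2k).
\end{equation}
Here $\nu=\deg_\eta+2\deg_\sigma$.
\end{lemma}

\begin{proof}
Write $\lambda=f^kg$ and $\delta=\deg f$. By generic smoothness, there is a smooth point of $X$ at which $g\neq0$ and the differential of the Gauss map has rank $r(f)$. Choose coordinates in which this point is $\sigma=\eta=0$ and its tangent hyperplane is $\sigma=0$. After scaling,
\[
f=\tau^{\delta-2}\bigl(\tau\sigma+q(\eta)\bigr)+(\text{terms with }\nu\geq3),\qquad
g=\tau^{d-k\delta}+(\text{terms with }\nu\geq1)
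\]
for some quadratic form $q$. This gives \eqref{eq:normal}.

In the chart $\tau=1$, the hypersurface is locally a graph $\sigma=\varphi(\eta)=-q(\eta)+O(|\eta|^3)$. The Gauss map is $\eta\mapsto(\nabla\varphi,\ \varphi-\eta\cdot\nabla\varphi)$, and its differential at $0$ has the same rank as $q$.
\end{proof}

By changing the coordinates $\eta$ and setting some of them equal to zero, we can turn $q$ into any prescribed nondegenerate quadratic form in at most $r(f)$ variables.

\subsection{Failure for the operator itself}

Keep the notation of Lemma \ref{lem:normal}, and suppose that $d\geq3$ and $r(f)\geq4$. Let $\tau,\sigma$ be the symbols of $\partial_t,\partial_s$, and restrict $q$ to the symbol of $\Delta_4$. With the weights of Proposition \ref{prop:models}(b), a monomial of degree $d$ has weight $d+\nu$. By \eqref{eq:normal}, the part of lowest weight of the restricted operator is
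\[
\partial_t^{d-2k}(\partial_t\partial_s+\Delta_4)^k .
\]
Lemma \ref{lem:initial} now applies if $d-k\geq3$ or $(d,k)=(3,1)$.

Since $d\geq2k$, the only remaining case is $(d,k)=(4,2)$. Here $\lambda$ is a scalar multiple of $f^2$, and $f=(\tau+L)\sigma+q(\eta)$ for a linear form $L$ in $\sigma,\eta$. Taking $\tau+L$ as a new coordinate, we can restrict $\Lambda$ to exactly $(\partial_t\partial_s+\Delta_4)^2$ and use Proposition \ref{prop:models}(d).

If $r(f)=3$ and $d-k\geq5$, we restrict $q$ to the symbol of $\Delta_3$ and use Proposition \ref{prop:models}(c) in the same way. This establishes our first main result.

\begin{theorem}\label{thm:dual}
Let $\lambda$ be a nonzero form of degree $d\geq3$, and let $f$ be an irreducible factor of multiplicity $k$. Suppose that $r(f)\geq4$, or that $r(f)=3$ and $d-k\geq5$. Then there are a polynomial $P$ and a linear form $Q$ such that $\Lambda=\lambda(\partial)$ satisfies
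\[
\Lambda^m(P^m)=0,\qquad\Lambda^m(QP^m)\neq0\qquad(m\geq1).
\]
\end{theorem}

For a nonsingular form we have $k=1$ and $r(\lambda)=n-2$.

\begin{corollary}\label{cor:smooth}
GVC fails for every operator whose symbol defines a nonsingular hypersurface of degree $d$ in $\mathbb P^{n-1}$, provided that $n\geq6$ and $d\geq3$, or that $n=5$ and $d\geq6$.
\end{corollary}

The theorem also constrains symbols with arbitrary singularities.

\begin{corollary}\label{cor:few}
If a homogeneous operator of order $d\geq3$ satisfies GVC, then it is a polynomial in at most $d^4$ directional derivatives.
\end{corollary}

\begin{proof}
Let $f$ be an irreducible factor of the symbol, of degree $\delta\geq2$. By Theorem \ref{thm:dual}, $r=r(f)\leq3$. In Lemma \ref{lem:normal}, arrange that $q$ involves only $\eta_1,\ldots,\eta_r$, and let $\Pi\cong\mathbb P^{r+1}$ be the subspace on which the other $\eta_i$ vanish. The Gauss map of $X$ sends an $r$-dimensional component of $X\cap\Pi$ dominantly to $X^\vee$.

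A general linear space of codimension $r$ meets $X^\vee$ in $\deg X^\vee$ points. Each of them is the image of an isolated solution in $\Pi$ of $f=0$ and $r$ equations of degree $\delta-1$. B\'ezout's theorem gives $\deg X^\vee\leq\delta(\delta-1)^r$.

An irreducible variety of dimension $r$ spanning $\mathbb P^M$ has degree at least $M-r+1$ \cite[Lecture 18]{Harris}. So the gradients of $f$ at its zeros span a vector space of dimension at most $\delta(\delta-1)^3+3\leq\delta^4$. The derivative of $f$ in a direction annihilated by this space vanishes on $X$ and has degree less than $\delta$, hence is zero. Thus $f$ is a polynomial in at most $\delta^4$ linear forms. The same is trivially true for $\delta=1$, and the sum of $\delta^4$ over the distinct factors is at most $d^4$.
\end{proof}

\subsection{Failure after multiplication by a linear form}\label{sec:stable}

Now let $\Lambda\neq0$ be any operator, and let $\lambda_d$ be the homogeneous part of lowest degree of its symbol. Suppose that $\lambda_d$ has a nonlinear irreducible factor $f$, of multiplicity $k$. Apply Lemma \ref{lem:normal} to $\lambda_d$. Since $r(f)\geq1$, we may assume that
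\[
q=\tfrac14\eta_1^2+q'(\eta_2,\ldots,\eta_{n-2}).
\]
Let $\tau,\eta_1,\sigma$ be the symbols of $\partial_x,\partial_u,\partial_y$. Let $z$ be a new variable or, if $n\geq4$, the variable corresponding to $\eta_2$. Replace all other derivatives by zero, and use the weights of Proposition \ref{prop:models}(a) with $B=d+2$.

A monomial of $\lambda_d$ has weight $(d+1)d+\nu$ if it does not involve $\partial_z$, and larger weight if it does. A monomial of degree greater than $d$ has weight at least $(d+1)^2$, which exceeds $(d+1)d+2k$. Hence the part of lowest weight of $\partial_z^N\Lambda$ is
\[
\partial_z^N\partial_x^{d-2k}\Delta_3^k .
\]
With $a=d-2k$ we have $2(a+k)\leq2d-2$. Proposition \ref{prop:models}(a) and Lemma \ref{lem:initial} yield the next statement.

\begin{theorem}\label{thm:stable}
Suppose that the lowest homogeneous part of $\Lambda$ has order $d$ and is not a constant times a product of linear forms. Then GVC fails for $\partial_z^N\Lambda$ on $R[z]$, for every $N\geq2d-2$. If $n\geq4$, there is also a directional derivative $D$ such that GVC fails for $D^N\Lambda$ on $R$, for every $N\geq2d-2$. In suitable coordinates, the counterexample is \eqref{eq:P1} with $Q=xy$.
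\end{theorem}

\section{Operators that satisfy the conjecture}

Let $D_1,\ldots,D_\ell$ be the derivatives along vectors $v_1,\ldots,v_\ell\in\C^n$, where $\ell\geq2$. The vectors need not be independent. Let $\mu\in\C[\xi_1,\xi_2]$ be nonzero, and put
\[
\Lambda=\mu(D_1,D_2)D_3\cdots D_\ell .
\]
Throughout this section $P\neq0$ satisfies $\Lambda^m(P^m)=0$ for all $m\geq1$. Our aim is to show that $\Lambda^m(QP^m)=0$ for each $Q$ and all large $m$.

Write $\Newt(G)$ for the convex hull of the exponents of a Laurent polynomial $G$. The theorem of Duistermaat and van der Kallen \cite{DvK} states:
\begin{quote}
\emph{If all positive powers of a complex Laurent polynomial $G$ in finitely many variables have constant term zero, then $0\notin\Newt(G)$.}
\end{quote}
It holds over any field of characteristic zero, because the field generated over $\mathbb Q$ by the coefficients embeds in $\C$.

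\subsection{Two polygons}

Consider
\[
F(y_1,\ldots,y_\ell)=P(x+y_1v_1+\cdots+y_\ell v_\ell)
\]
as a polynomial in $y$ over the field $\C(x_1,\ldots,x_n)$. The coefficient of $y^\gamma$ is $D^\gamma P/\gamma!$. If it is nonzero, then so is the coefficient of every divisor of $y^\gamma$. Therefore $\Newt(F)$ is \emph{downward closed}: together with any point, it contains all coordinatewise smaller points of $\mathbb R_{\geq0}^\ell$. The same is true of the possibly empty rational polygon
\[
S=\{\alpha\in\mathbb R^2:(\alpha,1,\ldots,1)\in\Newt(F)\}.
\]
Put
\[
\Gamma=\Newt(\mu)\cap S .
\]
We may change the basis of the $(y_1,y_2)$-plane over $\C$. This replaces $v_1,v_2$ by linear combinations and transforms $\mu$ accordingly. It leaves $\Lambda$ unchanged, but it may change $\Gamma$. We shall find a basis for which $\Gamma$ is empty.

For $\alpha\in\mathbb Z_{\geq0}^2$, let
\[
a_m(\alpha)=[\xi^\alpha]\,\mu^m,\qquad
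b_m(\alpha)=[y_1^{\alpha_1}y_2^{\alpha_2}y_3^m\cdots y_\ell^m]\,F^m .
\]
The hypothesis on $P$ becomes
\begin{equation}\label{eq:moments}
\sum_{\alpha}\alpha!\,a_m(\alpha)b_m(\alpha)=0\qquad(m\geq1),
\end{equation}
and a summand can be nonzero only if $\alpha\in m\Gamma$. We write $|\alpha|=\alpha_1+\alpha_2$.

\subsection{Reduction modulo a prime}

\begin{lemma}\label{lem:prime}
Suppose that $\Gamma\neq\emptyset$, and let $\rho$ be the minimum of $|\alpha|$ on $\Gamma$. Whenever $c=m\rho$ is an integer,
\[
T_m:=\sum_{|\alpha|=c}\alpha!\,a_m(\alpha)b_m(\alpha)=0 .
\]
\end{lemma}

\begin{proof}
Assume that $T_m\neq0$. Let $\mathcal O$ be the ring generated over $\mathbb Z$ by $1/T_m$ and the coefficients of $\mu$ and $F$. It is a finitely generated domain of characteristic zero. By the Nullstellensatz it has a homomorphism to a number field, and the image is integral at all but finitely many primes. We can therefore choose a prime number $p$ that is not a unit of $\mathcal O$.

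Consider \eqref{eq:moments} with $pm$ in place of $m$. Every nonzero summand has $|\alpha|\geq pc$. Write $\alpha=p\beta+\gamma$ with $0\leq\gamma_1,\gamma_2<p$. Then $p^{|\beta|}$ divides $\alpha!$.

Suppose that $\gamma\neq0$. Modulo $p$, all exponents of a $p$-th power are divisible by $p$. So both $a_{pm}(\alpha)$ and $b_{pm}(\alpha)$ lie in $p\mathcal O$. Also $|\gamma|<2p$ gives $|\beta|\geq c-1$. The summand thus lies in $p^{c+1}\mathcal O$.

Suppose that $\gamma=0$. Then $|\beta|\geq c$, and the summand lies in $p^{c+1}\mathcal O$ if $|\beta|>c$. If $|\beta|=c$, the congruence $(p-1)!\equiv-1\pmod p$ gives
\[
(p\beta)!\equiv(-p)^c\,\beta!\pmod{p^{c+1}},
\]
while
\[
a_{pm}(p\beta)\equiv a_m(\beta)^p,\qquad b_{pm}(p\beta)\equiv b_m(\beta)^p\pmod{p\mathcal O}.
\]

Dividing the identity by $(-p)^c$, we obtain
\[
0\equiv\sum_{|\beta|=c}\beta!\,a_m(\beta)^pb_m(\beta)^p\equiv T_m^p\pmod{p\mathcal O}.
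\]
This is impossible, since $T_m$ is a unit and $p$ is not.
\end{proof}

Let $\mu_d$ be the homogeneous part of $\mu$ of lowest degree $d$.

\begin{lemma}\label{lem:edge}
If $\Gamma\neq\emptyset$, then $d\geq1$, the set $\Newt(\mu_d)\cap S$ is nonempty, and
\begin{equation}\label{eq:lowest}
\bigl(\mu_d(D_1,D_2)D_3\cdots D_\ell\bigr)^m(P^m)=0\qquad(m\geq1).
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that the minimum $\rho$ is attained at a single point $\alpha_0$. This point is rational, so $e\alpha_0\in\mathbb Z^2$ for some integer $e\geq1$. By Lemma \ref{lem:prime},
\[
a_{em}(em\alpha_0)\,b_{em}(em\alpha_0)=0\qquad(m\geq1).
\]
The left side is the constant term of the $m$-th power of the Laurent polynomial
\[
\xi^{-e\alpha_0}\mu(\xi)^e\cdot y^{-e(\alpha_0,1,\ldots,1)}F(y)^e
\]
in the variables $\xi,y$. Its Newton polytope is a product of two polytopes, each containing the origin. This contradicts the theorem of Duistermaat and van der Kallen.

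Hence the minimum is attained on a segment of positive length. In particular $\rho>0$, and the midpoint $\alpha_0$ has positive coordinates. For small $\varepsilon>0$, the point $\alpha_0-(\varepsilon,\varepsilon)$ lies in $S$, because $S$ is downward closed. If $\rho>d$, it also lies in the triangle spanned by the segment and an exponent of $\mu_d$, and so in $\Newt(\mu)$. This contradicts the definition of $\rho$.

Thus $\rho=d$, and the segment lies in $\Newt(\mu_d)\cap S$. The part of $\mu^m$ of degree $md$ is $\mu_d^m$, so the equations $T_m=0$ are exactly \eqref{eq:lowest}.
\end{proof}

\subsection{The choice of basis}

\begin{lemma}\label{lem:basis}
If $d\geq1$ and \eqref{eq:lowest} holds, then $\Newt(\mu_d)\cap S=\emptyset$ for some basis of the $(y_1,y_2)$-plane.
\end{lemma}

\begin{proof}
Factor $\mu_d(\partial_{y_1},\partial_{y_2})$ as the product of the derivatives along nonzero vectors $e_1,\ldots,e_d\in\C^2$. Put $y'=(y_3,\ldots,y_\ell)$ and
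\[
G(s_1,\ldots,s_d,y')=F(s_1e_1+\cdots+s_de_d,\ y').
\]
By \eqref{eq:lowest}, every positive power of $G/(s_1\cdots s_d\,y_3\cdots y_\ell)$ has constant term zero. So $\mathbf 1=(1,\ldots,1)$ is not in $\Newt(G)$. This polytope is downward closed for the same reason as $\Newt(F)$, and hence it is disjoint from $\mathbf 1+\mathbb R_{\geq0}^{d+\ell-2}$.

Separating these two convex sets gives nonnegative real weights $\omega_i$ for $s_i$ and $\omega'_j$ for $y_j$ such that
\begin{equation}\label{eq:separate}
\text{every monomial of $G$ has weight less than }\sum_i\omega_i+\sum_j\omega_j' .
\end{equation}
Number the vectors so that $\omega_1$ is the largest of the $\omega_i$. Let $k$ be the number of $e_i$ parallel to $e_1$.

Suppose that $k<d$. Among the vectors not parallel to $e_1$, let $e_2$ have the largest weight, and take $e_1,e_2$ as the basis. Then $F$ becomes $G(s_1,s_2,0,\ldots,0,y')$. By \eqref{eq:separate}, every $\alpha\in S$ satisfies
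\[
\omega_1\alpha_1+\omega_2\alpha_2<\sum_i\omega_i\leq k\omega_1+(d-k)\omega_2 .
\]
In this basis $\xi_1^k$ divides $\mu_d$. Since $\omega_1\geq\omega_2$, every $\alpha\in\Newt(\mu_d)$ satisfies
\[
\omega_1\alpha_1+\omega_2\alpha_2\geq k\omega_1+(d-k)\omega_2 .
\]
The two sets are therefore disjoint.

If $k=d$, complete $e_1$ to a basis arbitrarily. Then $\Newt(\mu_d)=\{(d,0)\}$. If $(d,0)$ were in $S$, the point $(d,1,\ldots,1)$ would lie in the Newton polytope of $G(s_1,0,\ldots,0,y')$. Then \eqref{eq:separate} would give $d\omega_1<\sum_i\omega_i$, contrary to the choice of $\omega_1$.
\end{proof}

If $\Gamma$ is nonempty in the original basis, Lemma \ref{lem:edge} allows us to pass to the basis of Lemma \ref{lem:basis}. A second application of Lemma \ref{lem:edge} shows that $\Gamma$ is empty in that basis. So we may assume that the compact sets
\[
C=\Newt(\mu)\times\{(1,\ldots,1)\}\qquad\text{and}\qquad\Newt(F)
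\]
are disjoint.

Given a nonzero $Q\in R$, put $\widetilde Q(y)=Q(x+\sum_iy_iv_i)$. Then $\Lambda^m(QP^m)$ is a linear combination of the coefficients of $\widetilde QF^m$ with exponents in $mC$. All exponents of $\widetilde QF^m$ lie in $\Newt(\widetilde Q)+m\Newt(F)$. The distance between $mC$ and $m\Newt(F)$ grows linearly with $m$, so these coefficients vanish for large $m$. This completes the proof of the positive result.

\begin{theorem}\label{thm:positive}
For every $n$, every $\mu\in\C[\xi_1,\xi_2]$ and all directional derivatives $D_1,\ldots,D_\ell$ on $\C^n$, the operator
\[
\mu(D_1,D_2)D_3\cdots D_\ell
\]
satisfies GVC.
\end{theorem}

The case $\mu=1$ is de Bondt's theorem. Together with Theorem \ref{thm:stable}, it gives the classification announced in the introduction.

\begin{theorem}\label{thm:class}
For a nonzero homogeneous operator $\Lambda$ of order $d\geq1$ on $R$, the following are equivalent.
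\begin{enumerate}
\item[\rm(i)] $\Lambda$ is a product of linear forms in $\partial_1,\ldots,\partial_n$.
\item[\rm(ii)] $\partial_z^N\Lambda$ satisfies GVC on $R[z]$ for every $N\geq0$.
\item[\rm(iii)] $\partial_z^N\Lambda$ satisfies GVC on $R[z]$ for some $N\geq2d-2$.
\end{enumerate}
For $n\geq4$, they are also equivalent to:
\begin{enumerate}
\item[\rm(iv)] $D^N\Lambda$ satisfies GVC on $R$ for every directional derivative $D$ and every $N\geq0$.
\end{enumerate}
\end{theorem}

\section{The Special Image and Gaussian Moments Conjectures}

The Special Image Conjecture concerns the space $\mathcal M=\sum_i(\partial_i-\zeta_i)\C[x,\zeta]$, which is the kernel of the linear map $\zeta^\alpha G(x)\mapsto\partial^\alpha G$ \cite[Section 3]{Essen}. For every symbol $\lambda$ in Theorem \ref{thm:dual}, we obtain
\[
\bigl(\lambda(\zeta)P\bigr)^m\in\mathcal M,\qquad Q\,\bigl(\lambda(\zeta)P\bigr)^m\notin\mathcal M\qquad(m\geq1).
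\]
Each such symbol thus occurs as a factor of a counterexample to that conjecture.

For the Gaussian Moments Conjecture \cite{DEZ}, the classification needs no extra variable. Let $Z=(Z_1,\ldots,Z_n)$ consist of independent standard complex Gaussian variables. Then $\mathbb E(\overline Z^\alpha Z^\beta)=\alpha!\,\delta_{\alpha\beta}$, so
\[
\mathbb E\Bigl(Q(Z)\bigl(\lambda(\overline Z)P(Z)\bigr)^m\Bigr)=\Lambda^m(QP^m)(0).
\]

\begin{corollary}
A nonzero form $\lambda$ of degree $d\geq1$ is a product of linear forms if and only if, for all $P,Q\in R$,
\[
\Lambda^m(P^m)(0)=0\quad(m\geq1)\qquad\Longrightarrow\qquad\Lambda^m(QP^m)(0)=0\quad(m\gg0).
\]
\end{corollary}

\begin{proof}
Let $\Lambda$ be the product of the derivatives along $v_1,\ldots,v_d$, and put $G=P(\sum_iy_iv_i)/(y_1\cdots y_d)$. Then $\Lambda^m(QP^m)(0)$ is $(m!)^d$ times the constant term of $Q(\sum_iy_iv_i)G^m$. By \cite{DvK}, the hypothesis gives $0\notin\Newt(G)$, and the conclusion follows.

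If $\lambda$ is not a product of linear forms, use the coordinates of Section \ref{sec:stable}. Let $P$ be the polynomial \eqref{eq:P1} with $a=d-2k$ and $z=1$, and let $Q=xy$. The homogeneous part of degree $dm$ of $Q^jP^m$ is $H_{am,km,j}$. It has the same weight as $\partial_x^{am}\Delta_3^{km}$, so
\[
\Lambda^m(Q^jP^m)(0)=\Lambda^mH_{am,km,j}=\partial_x^{am}\Delta_3^{km}H_{am,km,j}.
\]
By \eqref{eq:master}, the implication fails.
\end{proof}

\section{Remarks}

Dvorsky \cite{Dvorsky} observed that the symbol in his example has an irreducible quadratic factor, so that de Bondt's theorem does not apply to it. By Theorem \ref{thm:class}, any nonlinear irreducible factor of a homogeneous symbol produces a counterexample once a high enough power of $\partial_z$ is attached. In each dimension $n\geq4$, the products of linear forms are thus the largest class of homogeneous operators of positive order that satisfy GVC and is closed under multiplication by linear forms.

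Homogeneity cannot be dropped from this statement. By Theorem \ref{thm:positive}, the irreducible heat operator $\partial_1-\partial_2^2$ satisfies GVC after multiplication by any product of linear forms, in any number of variables. For $n=2$, Theorem \ref{thm:positive} is the result announced by van Rijn \cite{vanRijn}, and we claim no priority for the statement or the method in that case. Feng and Sun \cite{FengSun} had earlier treated the operators $(\partial_1-\Phi(\partial_2))\partial_2$. Neither result is used above.

We do not classify all homogeneous operators that satisfy GVC without an extra factor. In order $d\geq3$, Theorem \ref{thm:dual} confines the undecided ones to symbols whose factors all have dual varieties of dimension at most $3$. For $d\geq9$ the bound drops to $2$, since then $d-k\geq5$ for every nonlinear factor. Among nonsingular symbols of degree at least $3$, our results leave undecided only those in three or four variables, and those of degree $3$, $4$ or $5$ in five variables. Order $2$ is the case of the Laplacian, which is tied to the Jacobian Conjecture. There GVC fails in rank at least $28$ by \cite{deBondt26}.

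\begin{thebibliography}{99}

\bibitem{deBondt} M. de Bondt, \emph{A few remarks on the Generalized Vanishing Conjecture}, arXiv:1206.2836.

\bibitem{deBondt26} M. de Bondt, \emph{Alp\"oge's counterexample to the JC, Economic Stabilization, and Zhao's Vanishing Conjecture}, arXiv:2610.24889.

\bibitem{DEZ} H. Derksen, A. van den Essen and W. Zhao, \emph{The Gaussian Moments Conjecture and the Jacobian Conjecture}, Israel J. Math. \textbf{219} (2017), 917--928.

\bibitem{DvK} J. J. Duistermaat and W. van der Kallen, \emph{Constant terms in powers of a Laurent polynomial}, Indag. Math. (N.S.) \textbf{9} (1998), 221--231.

\bibitem{Dvorsky} A. Dvorsky, \emph{An explicit five-variable counterexample to the Generalized Vanishing Conjecture}, arXiv:2608.07338.

\bibitem{Essen} A. van den Essen, \emph{The Amazing Image Conjecture}, arXiv:1006.5801.

\bibitem{EWZ} A. van den Essen, R. Willems and W. Zhao, \emph{Some results on the vanishing conjecture of differential operators with constant coefficients}, arXiv:0903.1478.

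\bibitem{FengSun} Z. Feng and X. Sun, \emph{On the generalized vanishing conjecture}, Czechoslovak Math. J. \textbf{69} (2019), 1061--1068.

\bibitem{Harris} J. Harris, \emph{Algebraic Geometry: A First Course}, Graduate Texts in Mathematics 133, Springer, 1992.

\bibitem{LongGMC} C. D. Long, \emph{Small counterexamples to the Gaussian Moments Conjecture}, arXiv:2607.18186.

\bibitem{LongSU2} C. D. Long, \emph{Counterexamples to the $xz$-Conjecture and the Mathieu Conjecture for $\mathrm{SU}(2)$}, arXiv:2607.19012.

\bibitem{vanRijn} R. van Rijn, preprint on the Generalized Vanishing Conjecture in two and three variables, 2026; results as reported in the MathWorld entry \emph{Generalized Vanishing Conjecture}.

\bibitem{Wilson} M. Wilson, \emph{A face-isolation proof of the two-variable Gaussian Moments Conjecture}, arXiv:2607.23887.

\bibitem{Zhao} W. Zhao, \emph{A vanishing conjecture on differential operators with constant coefficients}, arXiv:0704.1691.

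\end{thebibliography}

\end{document}
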